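\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{sclaim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Clop}{Clop}
\newcommand{\gf}{\varphi}
\newcommand{\cgf}{\check{\varphi}}
\newcommand{\es}{\varnothing}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\ddnw}{\mathbin{\downdownarrows}}
\newcommand{\Dr}{\mathbin{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\so}[1]{\boldsymbol{\delta}_{#1}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
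\newcommand{\bz}{\boldsymbol{z}}

\title[Regular closed sets and lower subsets]
{Lattices of regular closed sets through their traces on lower subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Santocanale and Wehrung
for the lattice $\Reg(P,\gf)$ of regular closed subsets of a finite closure
space of semilattice type:
\begin{itemize}
\item[---] this lattice obeys a family of weak semidistributive laws;
\item[---] it is bounded, in McKenzie's sense, as soon as it is
semidistributive;
\item[---] it is bounded whenever the space comes from a graph or from a
join-semilattice;
\item[---] the clopen sets form a lattice only when they exhaust
$\Reg(P,\gf)$.
\end{itemize}
All four statements come from the fact that closures and interiors can be
computed inside lower subsets of~$P$. No description of the join-irreducible
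elements is needed, and the second statement is obtained for the larger
class of spaces of poset type.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The inversion sets of permutations are the clopen sets for transitive
closure on the pairs $i<j$. The lattice that they form, the permutohedron,
is a bounded homomorphic image of a free lattice (Caspard~\cite{Casp}). In a
general closure space $(P,\gf)$, the poset $\Clop(P,\gf)$ of clopen sets may
lack joins, but it sits inside the lattice $\Reg(P,\gf)$ of regular closed
sets. Santocanale and Wehrung studied that lattice for transitive relations
in~\cite{SWtr}, then for arbitrary closure spaces in~\cite{SW}; see also
their survey~\cite{SWch}. Their principal examples are the lattice $\Reg S$
attached to a join-semilattice~$S$ and the extended permutohedron $\sR(G)$
attached to a graph~$G$.

The central structural results of~\cite{SW} are its Theorems~10.4, 11.3,
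12.2, 14.9, 17.2, and~17.3 (all numbers refer to the arXiv version). We
collect them in one statement, whose terms are explained in
Section~\ref{S:Basic}.

\begin{mainthm}
Let $(P,\gf)$ be a well-founded closure space of poset type.
\begin{enumerate}
\item[\textup{(i)}] Let $\ba_i$ \textup{(}$i\in I$\textup{)}, $\bc$, $\bd$ be
regular closed, and let $o\in I$. If $\ba_i\vee\bc=\bd$ for all~$i$ and
$\ba_o\wedge\bc=\bigwedge_{i\in I}\ba_i$, then $\ba_i\subseteq\bc$ for
all~$i$.

\item[\textup{(ii)}] If $P$ is finite, then $\Reg(P,\gf)$ is
semidistributive iff it is a bounded homomorphic image of a free lattice.

\item[\textup{(iii)}] The lattices $\Reg S$, for a finite
join-semilattice~$S$, and $\sR(G)$, for a finite graph~$G$, are bounded
homomorphic images of free lattices.

\item[\textup{(iv)}] If $(P,\gf)$ has semilattice type, then every meet or
join that exists in $\Clop(P,\gf)$ agrees with the one in $\Reg(P,\gf)$, and
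$\Clop(P,\gf)$ is a lattice iff it is equal to $\Reg(P,\gf)$.
\end{enumerate}
\end{mainthm}

Item~(ii) is stronger than its counterpart in~\cite{SW}, which assumes
semilattice type. The other topics of~\cite{SW}, such as Dedekind-MacNeille
completions and the finer study of graphs, are not treated here.

Most of the work in the original proof goes into~(ii) and~(iii). It starts
from a structure lemma for join-irreducible regular closed sets and an
analysis of the arrow relations \cite[Lemmas~11.1 and~11.2]{SW}. Semilattices
then require a classification of minimal neighborhoods
\cite[Sections~8 and~9]{SW}, graphs require five more lemmas
\cite[Lemmas~14.4--14.8]{SW}, and the argument on the join-dependency
relation is carried out three times.

The proof below uses none of that structure theory. Its one tool is
Lemma~\ref{L:Local}: the traces of the closure and of the interior of a
set~$\bx$, on a lower subset of~$P$, depend only on the trace of~$\bx$.
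\begin{itemize}
\item[---] For~(ii), we order $P$ linearly and label each join-irreducible
element by the first point at which it differs from its lower cover. A
direct computation shows that labels decrease along the join-dependency
relation (cf. Theorem~\ref{T:Bded}).

\item[---] For~(iii), only semidistributivity remains to be checked. Its
failure would produce a certain configuration of three closed sets (cf.
Lemma~\ref{L:Three}). This is excluded at once for semilattices, and by one
short induction for graphs (cf. Theorems~\ref{T:Semil} and~\ref{T:Graph}).

\item[---] Items~(i) and~(iv) take a few lines each (cf.
Theorems~\ref{T:RSD} and~\ref{T:Clop}).
\end{itemize}
The only outside results used are two textbook facts on finite lattices,
stated in Section~\ref{S:Basic} and also used in~\cite{SW}.

Several ideas are taken from Santocanale and Wehrung~\cite{SW}: looking for a
label in~$P$ that decreases along the join-dependency relation, arguing on a
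minimal element of a set difference, and comparing sets on the cuts of a
graph. Our two lemmas in Section~\ref{S:Local} are variants of their
Lemmas~10.2 and~10.3, and the first half of the proof of
Theorem~\ref{T:Clop} uses the same clopen set as their Lemma~17.1.

Restriction to part of the ground set is also a known device.
Pilaud~\cite{Pil} combines it with Day's doubling construction~\cite{Day} for
acyclic reorientation lattices, and Barkley and Speyer~\cite{BS} work along
initial segments of an ordered root system. Sufficient conditions for
$\Clop(P,\gf)$ to be a bounded lattice are given by McConville
\cite[Theorem~5.5]{McC} and by Palu, Pilaud, and Plamondon~\cite{PPP}. Those
criteria do not yield~(iii), because the clopen sets fail to form a lattice
already for the complete graph on four vertices \cite[Theorem~15.1]{SW}.

\section{Basic concepts}\label{S:Basic}

For a subset $\bx$ and an element $p$ of a poset~$P$, we write
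\[
\bx\dnw p=\{x\in\bx\mid x\leq p\}\,,\qquad
\bx\ddnw p=\{x\in\bx\mid x<p\}\,.
\]
A subset $Q$ of $P$ is a \emph{lower subset} if it contains $P\dnw q$ for
each $q\in Q$. We call $P$ \emph{well-founded} if each of its nonempty
subsets has a minimal element.

A lattice is \emph{join-semidistributive} if $a\vee c=b\vee c$ always implies
$a\vee c=(a\wedge b)\vee c$, and \emph{semidistributive} if this holds in
both the lattice and its dual. A finite lattice~$L$ is a \emph{bounded
homomorphic image of a free lattice}, in short \emph{bounded}, if some free
lattice maps homomorphically onto~$L$ with every fiber having a least and a
largest element. We denote by $a_*$ the lower cover of a join-irreducible
element~$a$ of~$L$. For join-irreducible $a$ and~$b$, the
\emph{join-dependency} relation $a\Dr b$ means that $a\neq b$ and that some
$x\in L$ satisfies $a\leq b\vee x$ and $a\nleq b_*\vee x$. We need the
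following two facts from Freese, Je\v{z}ek, and Nation
\cite[Theorem~2.20 and Corollary~2.39]{FJN}.
\begin{itemize}
\item[(F1)] Finite bounded lattices are semidistributive.
\item[(F2)] A finite lattice is bounded iff neither it nor its dual has a
$\Dr$-cycle.
\end{itemize}

A \emph{closure space} $(P,\gf)$ consists of a set~$P$ and an extensive,
isotone, idempotent operator~$\gf$ on its subsets, with $\gf(\es)=\es$. The
\emph{interior} of $\bx\subseteq P$ is
$\cgf(\bx)=P\setminus\gf(P\setminus\bx)$. The fixed points of $\gf$, $\cgf$,
and $\gf\cgf$ are called \emph{closed}, \emph{open}, and \emph{regular
closed}, respectively; \emph{clopen} means closed and open. We order the set
$\Reg(P,\gf)$ of regular closed sets, and its subset $\Clop(P,\gf)$ of
clopen sets, by inclusion.

If $\bu$ is open, then $\bu\subseteq\cgf\gf(\bu)\subseteq\gf(\bu)$, so
$\gf(\bu)$ is regular closed. As unions of open sets are open, it follows
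that $\Reg(P,\gf)$ is a complete lattice, in which
\[
\bigvee_{i}\ba_i=\gf\Bigl(\bigcup_{i}\ba_i\Bigr)\,,\qquad
\bigwedge_{i}\ba_i=\gf\cgf\Bigl(\bigcap_{i}\ba_i\Bigr)\,.
\]
Meets and joins of sets are taken in that lattice unless stated otherwise.
The map $\ba\mapsto\ba^\perp=\gf(P\setminus\ba)=P\setminus\cgf(\ba)$ sends
$\Reg(P,\gf)$ to itself, reverses inclusion, and satisfies
$\ba^{\perp\perp}=\gf\cgf(\ba)=\ba$. Hence $\Reg(P,\gf)$ is self-dual. On
clopen sets, this map is complementation.

A \emph{covering} of $p\in P$ is a set $\bz$ with $p\in\gf(\bz)$. The space
is \emph{algebraic} if every covering of a point contains a finite covering
of that point. In that case every covering contains a minimal one, which is
finite and nonempty. An algebraic closure space on a poset~$P$ has
\begin{itemize}
\item[---] \emph{poset type} if each $p\in P$ is an upper bound of each of
its minimal coverings;
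\item[---] \emph{semilattice type} if each $p\in P$ is the least upper bound
of each of its minimal coverings.
\end{itemize}

For a join-semilattice~$S$, let $\gf(\bx)$ consist of the joins of the
nonempty finite subsets of~$\bx$, and set $\Reg S=\Reg(S,\gf)$. For a
graph~$G$, let $\so{G}$ be the set of all nonempty sets of vertices that
induce a connected subgraph, ordered by inclusion. Let $\gf(\bx)$ consist of
those members of~$\so{G}$ that are finite disjoint unions of members
of~$\bx$, and set $\sR(G)=\Reg(\so{G},\gf)$. A minimal covering of~$p$ has
join~$p$ in the first case and union~$p$ in the second, so both spaces have
semilattice type.

\section{Traces on lower subsets}\label{S:Local}

In this section $(P,\gf)$ is any closure space of poset type.

\begin{lemma}\label{L:Local}
Let $Q$ be a lower subset of~$P$, and let $\bx,\by\subseteq P$ satisfy
$\bx\cap Q\subseteq\by$. Then $\gf(\bx)\cap Q\subseteq\gf(\by)$ and
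$\cgf(\bx)\cap Q\subseteq\cgf(\by)$.
\end{lemma}

\begin{proof}
Any $p\in\gf(\bx)\cap Q$ has a minimal covering contained in~$\bx$, thus in
$\bx\dnw p$, thus in~$\by$. This gives the first containment. The hypothesis
can be rewritten as $(P\setminus\by)\cap Q\subseteq P\setminus\bx$, so we
also get $\gf(P\setminus\by)\cap Q\subseteq\gf(P\setminus\bx)$, which is a
restatement of the second containment.
\end{proof}

Together with the formulas for joins and meets, this yields two rules, valid
for all regular closed sets $\ba$, $\bb$, $\ba_i$, $\bb_i$ and every lower
subset~$Q$:
\begin{align}
\ba_i\cap Q\subseteq\bb\ \text{ for all }i\quad&\Longrightarrow\quad
\Bigl(\bigvee_i\ba_i\Bigr)\cap Q\subseteq\bb\,,\tag{J}\label{Eq:J}\\
\ba\cap Q\subseteq\bb_i\ \text{ for all }i\quad&\Longrightarrow\quad
\ba\cap Q\subseteq\bigwedge_i\bb_i\,.\tag{M}\label{Eq:M}
\end{align}
In every application, $Q$ will have the form $P\dnw p$ or $P\ddnw p$.

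\begin{lemma}\label{L:Min}
Let $\ba,\bc\in\Reg(P,\gf)$ and let $p$ be minimal in
$(\ba\vee\bc)\setminus\bc$. Then $\ba\ddnw p\subseteq\bc$ and
$p\in\cgf(\ba)$.
\end{lemma}

\begin{proof}
The first assertion holds by minimality. The set $\bx=\cgf(\ba)\cup\bc$ has
closure $\ba\vee\bc$. If $p\notin\cgf(\ba)$, then $\bx\dnw p\subseteq\bc$,
and Lemma~\ref{L:Local} gives $p\in\gf(\bx)\dnw p\subseteq\bc$, a
contradiction.
\end{proof}

\section{Weak semidistributive laws for poset type}\label{S:RSD}

\begin{theorem}\label{T:RSD}
Let $(P,\gf)$ be well-founded of poset type, let $\ba_i$
\textup{(}$i\in I$\textup{)}, $\bc$, $\bd$ be regular closed, and let
$o\in I$. If $\ba_i\vee\bc=\bd$ for all~$i$ and
$\ba_o\wedge\bc=\bigwedge_{i}\ba_i$, then $\bd=\bc$, that is,
$\ba_i\subseteq\bc$ for all~$i$.
\end{theorem}

\begin{proof}
Otherwise, choose $p$ minimal in $\bd\setminus\bc$. By Lemma~\ref{L:Min},
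$p$ belongs to every~$\ba_i$, and $\ba_o\ddnw p\subseteq\bc$.
By~\eqref{Eq:M}, we get
$\ba_o\ddnw p\subseteq\ba_o\wedge\bc\subseteq\ba_i$, and so
$\ba_o\dnw p\subseteq\ba_i$, for every~$i$. A second use of~\eqref{Eq:M}
gives $p\in\bigwedge_i\ba_i\subseteq\bc$, a contradiction.
\end{proof}

\begin{remark}\label{Rk:RSD}
We recall from \cite[Example~10.1 and Proposition~10.5]{SW} how these laws
compare with semidistributivity. For $I=\{0,\dots,m\}$ and $o=0$, the
statement above is a quasi-identity $(\mathrm{RSD}_m)$. It follows from
$(\mathrm{RSD}_{m+1})$ by repeating a variable. It holds in every
join-semidistributive lattice, where its premise gives
$a_0\vee c=(\bigwedge_ia_i)\vee c=c$. It also holds in every
meet-semidistributive lattice. Indeed, two equal finite meets
$\bigwedge_jx_j=\bigwedge_iy_i$ are then equal to
$\bigwedge_{i,j}(x_j\vee y_i)$, by a result of J\'onsson and Kiefer (cf.
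\cite[Theorem~1.21]{FJN}), so the premise gives
$a_0\wedge c=\bigwedge_i(a_0\vee a_i)\wedge\bigwedge_i(c\vee a_i)=a_0$.

Semidistributivity itself can fail for semilattice type. Let $P$ consist of
an antichain $\{a,b,c\}$ and a top element~$1$, and let $\{a,b,c\}$ be the
only subset that is not closed. The clopen sets $\{a,b\}$ and $\{b,c\}$ have
join~$P$, while each has meet~$\{b\}$ with the clopen set $\{b,1\}$.
\end{remark}

\section{Semidistributivity and boundedness for poset type}\label{S:Bded}

\begin{theorem}\label{T:Bded}
For a finite closure space $(P,\gf)$ of poset type, the lattice
$\Reg(P,\gf)$ is bounded iff it is semidistributive.
\end{theorem}

\begin{proof}
One direction is~(F1). Assume that $\Reg(P,\gf)$ is semidistributive. By~(F2)
and self-duality, it is enough to show that it has no $\Dr$-cycle.

Poset type is preserved when the ordering of~$P$ is replaced by a linear
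extension, so we may assume that $P$ is a chain. For join-irreducible
$\ba\in\Reg(P,\gf)$, let $\lambda(\ba)$ be the least element of
$\ba\setminus\ba_*$. Then
\begin{equation}\label{Eq:Det}
\ba\dnw\lambda(\ba)\subseteq\bx\ \Longrightarrow\ \ba\subseteq\bx\,,
\qquad\text{for every }\bx\in\Reg(P,\gf)\,.
\end{equation}
Indeed, \eqref{Eq:M} gives $\lambda(\ba)\in\ba\wedge\bx$, so
$\ba\wedge\bx\not\subseteq\ba_*$, and so $\ba\wedge\bx=\ba$.

We prove that $\ba\Dr\bb$ implies $\lambda(\ba)>\lambda(\bb)$, which rules
out cycles. Let $\bx$ witness $\ba\Dr\bb$ and set $\bc=\bb_*\vee\bx$, so that
\[
\bb_*\subseteq\bc\,,\qquad\ba\subseteq\bb\vee\bc\,,\qquad
\ba\not\subseteq\bc\,.
\]
Set $p=\lambda(\ba)$ and $q=\lambda(\bb)$, and observe that
$\bb\ddnw q\subseteq\bb_*\subseteq\bc$.

Suppose that $p<q$. Then $\bb\dnw p\subseteq\bc$, thus
$\ba\dnw p\subseteq(\bb\vee\bc)\dnw p\subseteq\bc$ by~\eqref{Eq:J}, and thus
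$\ba\subseteq\bc$ by~\eqref{Eq:Det}, a contradiction.

Suppose that $p=q$. Then
$\bb\dnw q\subseteq\bc\cup\{p\}\subseteq\ba\vee\bc$, thus
$\bb\subseteq\ba\vee\bc$ by~\eqref{Eq:Det}. Hence $\ba\vee\bc=\bb\vee\bc$,
and this is equal to $(\ba\wedge\bb)\vee\bc$ by join-semidistributivity. As
$\ba\not\subseteq\bc$ and $\bb_*\subseteq\bc$, we get
$\ba\wedge\bb\not\subseteq\bb_*$, that is, $\bb\subseteq\ba$. Since
$p\in\bb\setminus\ba_*$, this forces $\bb=\ba$, which is excluded by
$\ba\Dr\bb$.
\end{proof}

\begin{remark}
The label used in~\cite{SW} is the largest element of~$\ba$. Its existence
is deduced there from the sets $\ba\dnw p$ being regular closed, which
relies on semilattice type. The proof above only compares such sets and
never needs them to belong to the lattice. This is why poset type suffices.
\end{remark}

\section{Boundedness for semilattices and for graphs}\label{S:Ex}

Both classes of examples are handled by the following lemma, whose
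conclusion mentions closed sets only.

\begin{lemma}\label{L:Three}
Let $(P,\gf)$ be well-founded of poset type. If $\Reg(P,\gf)$ is not
semidistributive, then there are $p\in P$ and closed sets $\be_0$, $\be_1$,
$\bc$ such that
\begin{equation}\label{Eq:Three}
p\notin\be_0\cup\be_1\cup\bc\,,\qquad
P\ddnw p\subseteq(\be_0\cap\be_1)\cup\bc\,,\qquad
p\in\gf(\be_0\cup\be_1)\,.
\end{equation}
\end{lemma}

\begin{proof}
By self-duality, join-semidistributivity fails. So there are regular closed
sets $\ba_0$, $\ba_1$, $\bx$ such that $\bc=(\ba_0\wedge\ba_1)\vee\bx$ is
properly contained in $\bd=\ba_0\vee\bx=\ba_1\vee\bx$. Choose $p$ minimal in
$\bd\setminus\bc$, and set $\be_i=P\setminus\cgf(\ba_i)$, a closed set
containing $P\setminus\ba_i$. As $\ba_i\vee\bc=\bd$, Lemma~\ref{L:Min} yields
$p\notin\be_i$ and $\ba_i\ddnw p\subseteq\bc$, for each $i\in\{0,1\}$. This
gives the first two conditions. Finally, $\cgf(\ba_0\cap\ba_1)$ is contained
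in~$\bc$, so it omits~$p$. Therefore,
$p\in\gf\bigl(P\setminus(\ba_0\cap\ba_1)\bigr)\subseteq\gf(\be_0\cup\be_1)$.
\end{proof}

By Theorem~\ref{T:Bded} and Lemma~\ref{L:Three}, each of the next two
theorems is proved once we derive a contradiction from~\eqref{Eq:Three}.

\begin{theorem}\label{T:Semil}
If $S$ is a finite join-semilattice, then $\Reg S$ is bounded.
\end{theorem}

\begin{proof}
Assume~\eqref{Eq:Three}. The element $p$ is generated by the subsemilattices
$\be_0$ and~$\be_1$ and lies in neither, so $p=x_0\vee x_1$ with
$x_i\in\be_i$ and $x_i<p$. Since $\be_{1-i}$ contains $x_{1-i}$ and
omits~$p$, it omits~$x_i$. Hence $x_0$ and~$x_1$ both lie in~$\bc$, and so
does~$p$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Graph}
If $G$ is a finite graph, then $\sR(G)$ is bounded.
\end{theorem}

\begin{proof}
Assume~\eqref{Eq:Three}, where $p$ is now a connected set $H\in\so{G}$. A
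\emph{cut} is a nonempty connected set $Y\subseteq H$ such that
$H\setminus Y$ is connected or empty. It is \emph{proper} if $Y\neq H$.

\begin{sclaim}
A proper cut that lies in one of $\be_0$, $\be_1$ lies in both.
\end{sclaim}

\begin{proof}[Proof of Claim]
For a proper cut~$Y$, both $Y$ and $H\setminus Y$ are strictly below~$H$
in~$\so{G}$, and no closed set omitting~$H$ contains them both.
By~\eqref{Eq:Three},
\[
Y\in\be_i\ \Longrightarrow\ H\setminus Y\notin\be_i\ \Longrightarrow\
H\setminus Y\in\bc\ \Longrightarrow\ Y\notin\bc\ \Longrightarrow\
Y\in\be_0\cap\be_1\,.\qedhere
\]
\end{proof}

Since $H\in\gf(\be_0\cup\be_1)$, we may fix a partition of~$H$ into members
of $\be_0\cup\be_1$, which we call the \emph{parts}. Consider the cuts that
are unions of parts and do not belong to $\be_0\cup\be_1$. One of them
is~$H$; let $Y$ be a minimal one.

Choose a part $X\subseteq Y$ such that $W=X\cup(H\setminus Y)$ is connected.
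If $Y=H$, any part will do. Otherwise, take a part adjacent to
$H\setminus Y$; there is one because $H$ is connected.

Let $Z_1,\dots,Z_n$, with $n\geq0$, be the connected components of
$Y\setminus X=H\setminus W$. Each of them is adjacent to~$W$, again because
$H$ is connected. Hence $H\setminus Z_k=W\cup\bigcup_{l\neq k}Z_l$ is
connected, and $Z_k$ is a proper cut. Moreover, $Z_k$ is a union of parts,
since parts are connected, and $Z_k\subsetneq Y$. By the minimality of~$Y$
and the Claim, every~$Z_k$ lies in $\be_0\cap\be_1$. Now $X\in\be_i$ for
some~$i$, and $Y$ is the disjoint union of $X,Z_1,\dots,Z_n$. Therefore,
$Y\in\be_i$, a contradiction.
\end{proof}

\section{Clopen sets for semilattice type}\label{S:Clop}

The full strength of semilattice type is needed only in the following lemma.

\begin{lemma}\label{L:Clop}
Let $(P,\gf)$ have semilattice type, let $\ba$ be closed, and let $p\in P$.
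If $\ba\dnw p\subseteq\cgf(\ba)$, then $\ba\dnw p$ is clopen.
\end{lemma}

\begin{proof}
Every element of $\gf(\ba\dnw p)$ lies in~$\ba$ and is the join of a subset
of $\ba\dnw p$, so $\ba\dnw p$ is closed. Lemma~\ref{L:Local}, applied to
$\bx=\ba$, $\by=\ba\dnw p$, and $Q=P\dnw p$, gives
$\ba\dnw p=\cgf(\ba)\dnw p\subseteq\cgf(\ba\dnw p)$, so $\ba\dnw p$ is open.
\end{proof}

\begin{theorem}\label{T:Clop}
Let $(P,\gf)$ be well-founded of semilattice type. Every meet or join that
exists in $\Clop(P,\gf)$ agrees with the one in $\Reg(P,\gf)$. Furthermore,
$\Clop(P,\gf)$ is a lattice iff it is equal to $\Reg(P,\gf)$.
\end{theorem}

\begin{proof}
Let a family of clopen sets have meet~$\bc$ in $\Clop(P,\gf)$ and meet~$\ba$
in $\Reg(P,\gf)$. Then $\bc$ is an open subset of~$\ba$, so
$\bc\subseteq\cgf(\ba)$. If $\bc\neq\ba$, choose $p$ minimal in
$\ba\setminus\bc$. By Lemma~\ref{L:Min}, $\ba\dnw p\subseteq\cgf(\ba)$, so
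$\ba\dnw p$ is clopen by Lemma~\ref{L:Clop}. Being a lower bound of the
family, it is contained in~$\bc$, which contradicts $p\notin\bc$. Hence
$\bc=\ba$. The statement on joins follows by applying
$\bx\mapsto\bx^\perp$.

Now suppose that $\Clop(P,\gf)$ is a lattice. By the above, it is a
sublattice of $\Reg(P,\gf)$. If some $\ba\in\Reg(P,\gf)$ is not open, choose
$p$ minimal in $\ba\setminus\cgf(\ba)$. As $p\in\gf\cgf(\ba)$, there is a
minimal covering $\{z_1,\dots,z_n\}\subseteq\cgf(\ba)$ of~$p$, and
necessarily $z_k<p$ for all~$k$. By the minimality of~$p$ and
Lemma~\ref{L:Clop}, each $\ba\dnw z_k$ is clopen. The join of these sets is
thus a clopen subset of~$\ba$ containing~$p$, whence $p\in\cgf(\ba)$, a
contradiction. So $\Clop(P,\gf)=\Reg(P,\gf)$. The converse is trivial.
\end{proof}

Theorems~\ref{T:RSD}, \ref{T:Bded}, \ref{T:Semil}, \ref{T:Graph},
and~\ref{T:Clop} together make up the Main Theorem.

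\end{document}
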